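\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title{Circles Determined by Sets with Few Concyclic Points\\
\large Erd\H{o}s Problem 506 with at most $K$ points on a line or circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n,K)$ be the least number of circles determined by $n$ points in the
plane when no line or circle contains more than $K$ of them.  The recently
solved Erd\H{o}s Problem 506 is the case $K=n-1$.  We prove that
\[
c(n,K)=\gamma(K/n)\,n^3+o(n^3)
\]
throughout the range $4\le K\le n-1$, with an explicit piecewise cubic function
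$\gamma$.  It equals $1/24$ up to $0.486\ldots$, and $1/32$ between $1/2$ and
$\beta=(5+\sqrt{37})/12$.  We also give an exact formula for $c(n,K)$ when
$K\ge\beta n+O(1)$, and show that this range is optimal.  The main new tool is
an inequality for signs derived from the directions of the connecting lines.
\end{abstract}

\section{Introduction}

\begin{definition}
For a finite set $P\subset\mathbb R^2$, write $c(P)$ for the number of circles
through three or more of its points; lines do not count.  For $4\le K\le n-1$,
put
\[
c(n,K)=\min_P c(P),
\]
where $P$ runs over the $n$-point sets with at most $K$ points on every line
and every circle.
\end{definition}

Put $r=n-K$ and suppose that $r<K/2$.  On two concentric circles take,
respectively, the $K$ points with arguments $(2j+1)\pi/K$ and the $r+1$ points
with arguments $4j\pi/K$, $0\le j\le r$.  Invert about one point of the second
group and discard that point.  The count in Section~\ref{sec:count} then gives
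\begin{equation}\label{eq:F}
c(n,K)\le F(n,K):=1+r\binom K2-\binom{r+1}2\left\lfloor\frac K2\right\rfloor
+\begin{cases}0,&K\text{ even},\\[2pt] \binom r2,&K\text{ odd}.\end{cases}
\end{equation}

Erd\H{o}s asked for $c(n,n-1)$.  The argument of Elliott \cite{elliott}, as
corrected by Purdy and Smith \cite[\S2.1]{ps}, shows that it equals $F(n,n-1)$
for $n\ge394$.  Wang \cite[Theorem~1.2]{wang} found the value for all $n$; the
formula fails only for $n=6,7,8$.  Cambie, Paliy and Wrona \cite{cpw} give short
proofs of the main cases and describe several independent solutions.

Less was known for smaller $K$, where the problem is the circle analogue of the
theorems of Kelly and Moser \cite{km} and of Beck \cite{beck} on connecting
lines.  Purdy and Smith proved $c(n,n-r)\ge\frac18(2r-1)(n^2-(2r+1)n)$ for
$n\ge72r^2+2r$.  For $n\ge54r^2+9r/2$, their theorem on planes gives a bound
with leading term $rn^2/2$ for lines and circles counted together
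\cite[\S\S2.1, 3.3]{ps}.  When $K\le n/2$, Lemma~3.1 of \cite{wang} gives
$n^3/36-O(n^2)$ circles, and \cite[\S3]{cpw} sharpens the lower-order terms to
\begin{equation}\label{eq:cpw}
c(n,K)\ge n(n^2-3n+20)/36 .
\end{equation}
In the other direction, the ellipse and double-polygon configurations studied by
Lin et al.\ \cite{lin} determine about $n^3/24$ and $n^3/32$ circles.

We find the leading term for every $K$.  Let
\[
f(x)=\frac{x(1-x)(3x-1)}4,\qquad
h(x)=\frac{x^3}4+2x^2(1-2x)-\frac{x(1-2x)^2}2 .
\]
Let $\alpha=0.48609\ldots$ be the largest root of $h(x)=1/24$, and let
$\beta=(5+\sqrt{37})/12=0.92356\ldots$ be the largest root of $f(x)=1/32$.
Define a continuous nonincreasing function by
\[
\gamma(x)=\begin{cases}
1/24,&0\le x\le\alpha,\\
h(x),&\alpha\le x\le1/2,\\
1/32,&1/2\le x\le\beta,\\
f(x),&\beta\le x\le1.
\end{cases}
\]

\begin{theorem}\label{thm:asym}
Uniformly for $4\le K\le n-1$,
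\[
c(n,K)=\gamma(K/n)\,n^3+o(n^3).
\]
For $K\ge n/2$ the error term is $O(n^2)$.
\end{theorem}

\begin{theorem}\label{thm:exact}
There is an absolute constant $C_0$ such that
\[
c(n,K)=F(n,K)\qquad\text{whenever}\quad \beta n+C_0\le K\le n-1,
\]
whereas $c(n,K)<F(n,K)$ whenever $n/2+C_0\le K\le\beta n-C_0$.
\end{theorem}

\begin{corollary}\label{cor:nc}
Theorem~\ref{thm:asym} remains true if the minimum is restricted to sets with
no three collinear points.
\end{corollary}

For large $n$, the solution of Erd\H{o}s's problem is thus the case $r=1$ of a
formula valid for all $r\le(1-\beta)n-C_0$.  We do not reprove the small orders
treated in \cite{wang}, and for $K<\beta n$ we obtain only asymptotic values.
Remark~\ref{rem:explicit} gives an explicit range for even $K$.

The earlier lower bounds invert about one point and apply the inequalities of
Melchior and of Langer or Bojanowski.  In their place we use the inscribed angle
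theorem to give each pair of points a sign, with the signs balanced at every
point.  By Goodman's count of monochromatic triangles \cite{goodman}, at most a
quarter of all triples then have three equal signs.  On a circle with many
points the proportion is larger, and the comparison produces the constant
$1/24$.  No computer verification is used.

\section{Notation and basic tools}

A \emph{generalized circle} is a circle, or a line together with the point
$\infty$.  A \emph{block} of $P$ is a generalized circle containing at least
three points of $P$; its \emph{size} is the number of these points.  Each triple
lies in exactly one block.  The number $b(P)$ of blocks does not increase when
points are deleted, and
\begin{equation}\label{eq:bc}
b(P)-\binom n2\le c(P)\le b(P).
\end{equation}
As in \cite{wang}, put
\[
B(n,K)=1+r\binom K2-\binom{r+1}2\frac K2=1+\frac{(n-K)K(3K-n-3)}4 .
\]
Then $B(n,K)=f(K/n)n^3+O(n^2)$.  The difference $F(n,K)-B(n,K)$ is $0$ for even
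$K$ and $\binom r2+\frac12\binom{r+1}2\le r^2$ for odd $K$.

\subsection{Counting from large blocks}\label{sec:count}

The first lemma is the inclusion--exclusion argument of \cite[\S3.3]{ps} and
\cite[Lemma~2.1]{wang}.

\begin{lemma}\label{lem:bonf}
\textup{(i)} Let $V\subset P$.  For $p\in P\setminus V$, let $\nu(p)$ count the
blocks through $p$ having exactly two points in $V$.  The number of blocks having
exactly two points in $V$ is at least
\[
\sum_{p\in P\setminus V}\nu(p)-\binom{|P\setminus V|}2\frac{|V|}2 .
\]
\textup{(ii)} Let $X$ and $Y$ lie on two generalized circles and avoid their
intersection.  If $|Y|\le|X|\le6|Y|$ and $v=|X|+|Y|$, then
$b(X\cup Y)\ge v^3/32-O(v^2)$.
\end{lemma}

\begin{proof}
Blocks through two given points of $P\setminus V$ meet $V$ in disjoint sets, so
at most $|V|/2$ blocks are counted for both points.  Bonferroni's inequality
gives (i).  For (ii), write $x=|X|$, $y=|Y|$, $d=x-y$, and apply (i) to
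$X\subset X\cup Y$.  Up to $O(v^2)$ the bound is
\[
\frac{x^2y}2-\frac{xy^2}4=\frac{v^3+d(3v^2-vd-3d^2)}{32},
\]
which is at least $v^3/32$ because $0\le d\le5v/7$.
\end{proof}

Now let a circle $\Gamma$ contain exactly $K\ge3$ points of $P$.  Put
$A=P\cap\Gamma$, $R=P\setminus A$ and $R^+=R\cup\{\infty\}$.  Call a generalized
circle \emph{single} if it contains exactly one point of $A$.  For a pair
$e\subset R^+$, let $u_e$ be the number of single generalized circles through
$e$; note that $u_e\equiv K\pmod2$.  Let $N$ be the number of single circles,
lines excluded, that contain exactly two points of $R$.

\begin{lemma}\label{lem:count}
One has
\[
c(P)\ge B(n,K)+N+\frac12\sum_{e\subset R^+}u_e,
\]
with equality if $R$ lies on a line disjoint from $\Gamma$.
\end{lemma}

\begin{proof}
Consider the generalized circles $C$ that contain two points of $A$ and have
$m_C:=|C\cap R^+|\ge1$.  They satisfy
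\[
\sum_Cm_C=(r+1)\binom K2,\qquad
\sum_C\binom{m_C}2=\sum_e\frac{K-u_e}2 .
\]
Since $m-\binom m2\le1$, with equality for $m=1,2$, their number is at least the
difference of these sums.  Exactly $\binom K2$ of them are lines.  Discard those,
and add $\Gamma$ and the $N$ single circles.  If $R$ lies on a line disjoint from
$\Gamma$, then every $m_C\le2$ and no circle has been omitted.
\end{proof}

Take two points with arguments $\theta,\theta'$ on a circle about the origin, and
two with arguments $\psi,\psi'$ on another such circle.  The four points lie on a
generalized circle exactly when the two chords are parallel, that is, when
\begin{equation}\label{eq:parallel}
\theta+\theta'\equiv\psi+\psi'\pmod{2\pi}.
\end{equation}
In the construction of the introduction, each pair of $R^+$ therefore matches the
points of $A$ by a map $j\mapsto2t-1-j$ of $\mathbb Z/K\mathbb Z$.  For even $K$
this map has no fixed point, so $u_e=N=0$.  For odd $K$ it has one, so $u_e=1$
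and $N=\binom r2$.  After the inversion $R$ lies on a line disjoint from
$\Gamma$, and every block other than this line and $\Gamma$ has size at most
four.  This proves \eqref{eq:F}.

\subsection{Four cited theorems}

\begin{itemize}
\item[(T1)] Among $n$ points, $O(n^2/j^3+n/j)$ lines contain at least $j\ge2$
points \cite{st}.  We invert about each point and sum dyadically, as in
\cite{beck}.  It follows that the blocks of size between $L$ and $M$ contain
$O(n^3/L+Mn^2)$ triples in total.

\item[(T2)] For each $\delta>0$ there is $\eta>0$ such that the following holds
for large $n$.  Let $H_1$ lie on a circle, let $H_2$ avoid that circle, and let
$|H_1|,|H_2|\le n$.  If at least $\delta n^2$ lines contain two points of $H_1$
and a point of $H_2$, then at least $\eta n$ points of $H_2$ are collinear.  This
is the theorem on conics of Elekes and Szab\'o, stated in \cite[\S2]{es}.  Their
assumption that the sizes are comparable is automatic, since
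$|H_1|,|H_2|\ge\delta n$.

\item[(T3)] Given at most $n$ points on each of three distinct circles, there are
$O(n^{11/6})$ collinear triples of distinct points, one from each set.  This is a
case of a theorem of Raz, Sharir and de Zeeuw \cite[Theorem~6.1]{rsz}.

\item[(T4)] Let $X\subset(\mathbb C^*)^5$ be defined by complex polynomials of
degree at most two.  The number of torsion points of $X$ that lie on no
positive-dimensional coset of a subtorus contained in $X$ is at most an absolute
constant $C_1$.  This uniform version of Laurent's theorem is due to Schmidt; see
\cite[Theorem~1.2]{as}.
\end{itemize}

\section{Signs on pairs of points}

Identify the plane with $\mathbb C$.  The first lemma will show that few pairs
are left without a sign.

\begin{lemma}\label{lem:rational}
Let $p_0,\dots,p_5$ be distinct points, and let $Z$ be a set of points, none of
which lies on a generalized circle through three of the $p_j$.  Suppose that
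\[
\arg\frac{(z-p_j)(z'-p_0)}{(z'-p_j)(z-p_0)}\in\pi\mathbb Q
\qquad(z,z'\in Z,\ 1\le j\le5).
\]
Then $|Z|\le C_1$.
\end{lemma}

\begin{proof}
The hypotheses are M\"obius invariant, so assume $p_0=\infty$.  For $z\in Z$ and
$1\le j\le5$, put $\zeta_j(z)=(z-p_j)/(\bar z-\bar p_j)$.  This number records
the direction of the line $zp_j$.  No three of the $\zeta_j(z)$ are equal, and
hence $\zeta(z)\in(\mathbb C^*)^5$ determines $z$.  By hypothesis, each quotient
$\zeta(z)/\zeta(z')$ is a torsion point.

Let $X$ consist of the $\zeta\in(\mathbb C^*)^5$ for which the $5\times3$ matrix
with rows $(1,\zeta_j,p_j-\zeta_j\bar p_j)$ has rank at most two.  It is defined
by equations of degree at most two.  It contains $\zeta(z)$, because
$p_j-\zeta_j(z)\bar p_j=z-\zeta_j(z)\bar z$.  By (T4), applied to a translate of
$X$, it suffices to show that $\zeta=\zeta(z)$ lies on no positive-dimensional
coset in $X$.

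Suppose that it does.  Then $(\zeta_jt^{k_j})_j\in X$ for all $t\in\mathbb C^*$
and some nonzero $k\in\mathbb Z^5$.  The first two columns are independent at
$t=1$.  Thus there are $x,y\in\mathbb C(t)$ with $x(1)=z$, $y(1)=\bar z$ and
\begin{equation}\label{eq:coset}
x(t)-p_j=\zeta_jt^{k_j}\bigl(y(t)-\bar p_j\bigr)\qquad(1\le j\le5).
\end{equation}
The order of $x-p_j$ at $t=0$ is the same for all $j$ with at most one exception,
and so is the order of $y-\bar p_j$.  Hence three exponents agree, say
$k_1=k_2=k_3$.

If their value is zero, the first three equations in \eqref{eq:coset} make $x$
and $y$ constant.  This forces $k=0$, a contradiction.  Otherwise put
$T=t^{k_1}$.  The minor formed by the first three rows is
\[
T\det(1,\zeta_j,p_j)_{j\le3}-T^2\det(1,\zeta_j,\zeta_j\bar p_j)_{j\le3}.
\]
It vanishes identically, so $\det(1,\zeta_j,p_j)_{j\le3}=0$.  Translate so that
$z=0$, and multiply row $j$ by $\bar p_j$.  We get
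$\det(\bar p_j,p_j,|p_j|^2)_{j\le3}=0$.  Thus $z,p_1,p_2,p_3$ lie on a
generalized circle, again a contradiction.
\end{proof}

\begin{lemma}[Balanced signs]\label{lem:signs}
Let $G$ be a graph on an $n$-point set $P$, and suppose that every block
containing an edge of $G$ has size at most $M$, where $M\ge3$.  There are real
numbers $w_{xy}$, indexed by the unordered pairs of $P$, and numbers
$\varepsilon_{xy}\in[-1,1]$, indexed by the edges of $G$, such that:
\begin{itemize}
\item[\textup{(i)}] on each block there is a real function $\phi$ with
$w_{xy}=\phi_x+\phi_y$ for all pairs in the block;
\item[\textup{(ii)}] $\varepsilon_{xy}=\sgn w_{xy}$ on every edge with
$w_{xy}\ne0$, and $\sum_{y:\,xy\in G}\varepsilon_{xy}=0$ for every $x$;
\item[\textup{(iii)}] only $O(Mn+n^{11/6})$ edges have $w_{xy}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta_{xy}\in\mathbb R/\pi\mathbb Z$ be the direction of the line $xy$.
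Fix a $\mathbb Q$-linear map $\lambda\colon\mathbb R\to\mathbb R$ with kernel
$\pi\mathbb Q$.  Put
\[
w_{xy}=\lambda(\theta_{xy})-v_x-v_y,
\]
where $v\in\mathbb R^P$ minimizes $\sum_{xy\in G}|w_{xy}|$.  The minimum exists,
being the $\ell^1$-distance from a point to a subspace.  Zero is a subgradient
there, and this is exactly (ii).

The chord joining $c+\rho e^{2i\psi}$ to $c+\rho e^{2i\psi'}$ has direction
$\psi+\psi'+\pi/2$, while all pairs on a line have one direction.  Since
$\lambda$ is additive, (i) follows.

For (iii) we count stars, in the manner of K\H{o}v\'ari, S\'os and Tur\'an.  Let
$G_0$ consist of the edges with $w_{xy}=0$, and let $d(z)$ be the degree of $z$
in $G_0$.  Choose distinct $G_0$-neighbours $p_0,\dots,p_5$ of $z$ in turn, each
avoiding the at most ten blocks through $z$ and two earlier choices.  There are
at least $(d(z)-10M)_+^6$ ways to do so, and $z$ then lies on no block through
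three of the $p_j$.  If $z$ and $z'$ give the same sequence, the alternating sum
of $w$ around the cycle $z,p_j,z',p_0$ yields
\[
\lambda(\theta_{zp_j}-\theta_{z'p_j}+\theta_{z'p_0}-\theta_{zp_0})=0 .
\]
By Lemma~\ref{lem:rational}, each sequence arises at most $C_1$ times.  Thus
$\sum_z(d(z)-10M)_+^6\le C_1n^6$, and H\"older's inequality gives (iii).
\end{proof}

For a triple $T=\{x,y,z\}$, put
\[
q(T)=\varepsilon_{xy}\varepsilon_{xz}+\varepsilon_{xy}\varepsilon_{yz}
+\varepsilon_{xz}\varepsilon_{yz}.
\]

\begin{lemma}[The block inequality]\label{lem:block}
Let $\phi_1,\dots,\phi_k$ be real numbers with $\phi_i+\phi_j\ne0$ for $i\ne j$,
and let $\varepsilon_{ij}=\sgn(\phi_i+\phi_j)$.  Then, summing over all triples
in $\{1,\dots,k\}$,
\[
\sum_T\bigl(1-3q(T)\bigr)\le4 .
\]
\end{lemma}

\begin{proof}
Arrange that $|\phi_1|\ge\dots\ge|\phi_k|$, so that
$\varepsilon_{ij}=\sgn\phi_i$ for $i<j$.  A triple $i<j<l$ contributes $-8$ if
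$\phi_i$ and $\phi_j$ have the same sign, and $4$ otherwise.  Fix $l\ge4$.  Two
of any three signs agree, so by averaging at least a third of the pairs $i<j<l$
have equal signs.  The triples with largest element $l$ therefore contribute at
most $0$ in total.  Only $\{1,2,3\}$ remains, and it contributes at most $4$.
\end{proof}

\section{The asymptotic formula for $4\le K\le n-1$}

\subsection{Sets with at most $n/2$ points on a block}

\begin{theorem}\label{thm:half}
Suppose that every block of the $n$-point set $P$ has size at most $n/2$, and let
$sn$ be the sum of the sizes of its two largest blocks.  Then
$b(P)\ge(\gamma(s/2)-o(1))n^3$, uniformly in $P$.
\end{theorem}

\begin{proof}
Fix $0<\delta<1/10$.  Choose $\eta\le\delta$ as in (T2), with $\delta^2$ in place
of $\delta$, and let $n$ be large in terms of $\delta$.  The sign $\gtrsim$ will
denote an inequality up to an additive error $O(\delta^{1/4})$, with an absolute
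implied constant.  It is enough to prove $b(P)/n^3\gtrsim\gamma(s/2)$.

\medskip\noindent\emph{Classes.}
Call a block \emph{large} if its size is at least $\eta n$, and \emph{small}
otherwise.  Two blocks share at most two points, so there are at most $2/\eta$
large blocks.  Delete the $O_\eta(1)$ points lying on two large blocks, keeping
the meaning of $n$, $s$, large and small.  The large blocks now carry disjoint
sets $A_1,A_2,\dots$, which we call \emph{classes}.  Let $D$ be the set of points
in no class.  A pair is \emph{free} if it is not contained in a class, and a
triple is \emph{free} if its three pairs are free.  Every block through a free
pair is small.  Apply Lemma~\ref{lem:signs} to the graph of free pairs, with
$M=\eta n$.

\medskip\noindent\emph{Exceptional blocks.}
Call a small block \emph{exceptional} if at least one of the following holds:
\begin{itemize}
\item[(E1)] for some $i$, it contains two points of $A_i$ and a free pair
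disjoint from $A_i$;
\item[(E2)] it meets three classes and has size at least four;
\item[(E3)] it contains a free pair with $w_{xy}=0$.
\end{itemize}
We claim that there are $O(\delta n^3)$ exceptional blocks.

In (E1), the classes with $|A_i|<\delta n$ account for at most
$n\sum|A_i|^2\le\delta n^3$ blocks.  Fix one of the at most $1/\delta$ other
classes $A_i$ and a point $p\notin A_i$, and invert about $p$.  The image $H_1$
of $A_i$ lies on a circle.  Let $H_2$ be the image of the set of $p'\notin A_i$
for which $pp'$ is free.  No line contains $\eta n$ points of $H_2$, since it
would come from a large block through a free pair.  By (T2), the choice of $i$
and $p$ accounts for fewer than $\delta^2n^2$ blocks.  Hence at most
$2\delta n^3$ blocks satisfy (E1).

A block satisfying (E2) but not (E1) meets three classes and contains a point $p$
in none of these three.  Inverting about $p$ and applying (T3) shows that there
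are $O_\eta(n^{17/6})$ such blocks.  By Lemma~\ref{lem:signs}(iii), there are
$O(\eta n^3+n^{17/6})$ blocks satisfying (E3).  This proves the claim.

Now use (T1) with $L=\delta^{-1/4}$.  The number of triples in exceptional blocks
is
\begin{equation}\label{eq:exceptional}
O(L^3\delta n^3+n^3/L+\eta n^3)=O(\delta^{1/4}n^3).
\end{equation}
A small block meets each class in at most two points.  If it is not exceptional,
it is therefore of one of three types:
\begin{itemize}
\item[(a)] all its pairs are free and have $w_{xy}\ne0$, and its size is three if
it meets three classes;
\item[(b)] it consists of two points of a class and one further point;
\item[(c)] it consists of two points from each of two classes.
\end{itemize}

\medskip\noindent\emph{The case $s\ge3/5$.}
The two largest blocks have sizes between $n/10$ and $n/2$, so both are large.
Let $V$ be the union of their classes.  By Lemma~\ref{lem:bonf}(ii), at least
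$(s^3/32-o(1))n^3$ blocks have three or more points in $V$.  A block with three
points in $V$ and a point outside $V$ satisfies (E1).  Hence, by
\eqref{eq:exceptional}, $n^{-3}\sum_{p\notin V}\nu(p)\gtrsim s^2(1-s)/2$.  Adding
the blocks counted by Lemma~\ref{lem:bonf}(i), we obtain
\[
\frac{b(P)}{n^3}\gtrsim\frac{s^3}{32}+\frac{s^2(1-s)}2-\frac{s(1-s)^2}4=h(s/2).
\]
The function $h$ is concave on $[3/10,1/2]$ and $h(3/10)>1/24$, so $h\ge\gamma$
on that interval.  This settles the case.

\medskip
From now on $s<3/5$, and we must show $24\,b(P)/n^3\gtrsim1$.  Put $a_i=|A_i|/n$
and $S_k=\sum_ia_i^k$.  Since $a_i\le1/2$, we have $S_2\le S_1/2$ and
$S_3\le S_2/2\le1/4$.

\medskip\noindent\emph{The case $S_1\le17/18$.}
Partition $P$ into the classes and the singletons of $D$, and set
$\varepsilon_{xy}=0$ when $x$ and $y$ lie in the same part.  With $Y$ running
over the parts, Lemma~\ref{lem:signs}(ii) gives
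\begin{equation}\label{eq:goodman}
2\sum_{T\text{ free}}q(T)=\sum_x\Biggl[\Bigl(\sum_y\varepsilon_{xy}\Bigr)^2
-\sum_Y\Bigl(\sum_{y\in Y}\varepsilon_{xy}\Bigr)^2\Biggr]\le0 .
\end{equation}
Every free triple lies in an exceptional block or a block of type (a), and
$|q(T)|\le3$.  Sum Lemma~\ref{lem:block} over the blocks of type (a).  By
\eqref{eq:exceptional} and \eqref{eq:goodman},
\[
4\cdot\#\{\text{blocks of type (a)}\}\ge\#\{\text{free triples}\}
-O(\delta^{1/4}n^3).
\]
Apart from those counted in \eqref{eq:exceptional}, the triples with exactly two
points in some class lie in blocks of type (b) or (c).  Such a block contains at
most four triples, and only one if it meets $D$.  Altogether, each triple not
contained in a class accounts for a quarter of a block, and each triple with two
points in a class and one in $D$ accounts for three quarters more.  Thus
\[
\frac{b(P)}{n^3}\gtrsim\frac14\cdot\frac{1-S_3}6+\frac34\cdot\frac{S_2(1-S_1)}2
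=\frac{1-S_3+9S_2(1-S_1)}{24}\ge\frac1{24}.
\]

\medskip\noindent\emph{The case $S_1>17/18$.}
Use only the triples that avoid $D$ and are not contained in a class.  A
nonexceptional block contains at most four of them, and only one if it meets
three classes.  With $Q=\sum_{i<j<l}a_ia_ja_l$, this gives
\[
24\,b(P)/n^3\gtrsim S_1^3-S_3+18Q .
\]
Moreover,
\[
6Q=\sum_{i\ne j}a_ia_j(S_1-a_i-a_j)\ge(S_1^2-S_2)\Bigl(S_1-\frac35\Bigr)
\ge\frac{17}{18}\cdot\frac49\cdot\frac{31}{90}>0.144 .
\]
Hence $S_1^3-S_3+18Q>0.84-0.25+0.43>1$.
\end{proof}

\begin{corollary}\label{cor:32}
If every block of $P$ has size at most $n/2$, then $b(P)\ge n^3/32-O(n^2)$.
\end{corollary}

\begin{proof}
We may take $n$ large.  If $s\le0.94$, then $s/2<\alpha$ and
Theorem~\ref{thm:half} gives more than is claimed.  Otherwise delete the common
points of the two largest blocks.  Let $X,Y$ be the sets left on them, of sizes
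$x,y$.  Put $V=X\cup Y$, $v=x+y$ and $m=|P\setminus V|$, so that $m\le v/12$.

Fix $p\notin V$, and let $t_{ij}$ count the blocks through $p$ with $i$ points in
$X$ and $j$ in $Y$; here $i,j\le2$.  Counting pairs of $V$ gives
\[
t_{20}+t_{02}+t_{21}+t_{12}+2t_{22}=\binom x2+\binom y2,\qquad
t_{11}+2t_{21}+2t_{12}+4t_{22}=xy .
\]
Therefore
$\nu(p)\ge t_{20}+t_{02}\ge\binom x2+\binom y2-xy/2\ge v^2/8-v/2$.  The two parts
of Lemma~\ref{lem:bonf} now yield
\[
b(P)+O(n^2)\ge\frac{v^3}{32}+\frac{mv^2}8-\frac{m^2v}4
=\frac{(v+m)^3+m(v^2-11mv-m^2)}{32}\ge\frac{(n-2)^3}{32}.\qedhere
\]
\end{proof}

\subsection{Constructions and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
For $K\le n/2$, the lower bound follows from Theorem~\ref{thm:half} and
\eqref{eq:bc}, since $s/2\le K/n$ and $\gamma$ is nonincreasing.  Let $K\ge n/2$,
and let $K'\le K$ be the largest block size of $P$.  If $K'\le n/2$, use
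Corollary~\ref{cor:32}.  Otherwise Lemma~\ref{lem:bonf}(i), applied to a largest
block, gives $b(P)\ge f(K'/n)n^3-O(n^2)$.  The factorization
\begin{equation}\label{eq:factor}
32f(x)-1=-(2x-1)(12x^2-10x-1)
\end{equation}
shows that $f\ge\gamma$ on $[1/2,1]$.  Hence
$f(K'/n)\ge\gamma(K'/n)\ge\gamma(K/n)$.

For the upper bound there is one construction for each piece of $\gamma$.  The
first and the third are those of \cite{lin}.

If $4\le K\le\alpha n$, take the points $(2\cos(2\pi j/n),\sin(2\pi j/n))$.  They
lie on an ellipse, so no block has more than four points.  Four of them are
concyclic exactly when their indices sum to zero modulo $n$.  All but $O(n^2)$
triples thus lie on four-point circles, and $c(P)=n^3/24+O(n^2)$.

Next, let $X$ be a regular $k$-gon, and let $Y$ consist of $y$ vertices of a
dilate of $X$ about its centre.  By \eqref{eq:parallel}, each pair of $Y$ lies on
$k/2-O(1)$ blocks with two points of $X$, and on $O(1)$ other blocks.  Hence
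\begin{equation}\label{eq:double}
b(X\cup Y)=k^2y/2-ky^2/4+O(k^2).
\end{equation}
If $\alpha n\le K<n/2$, take a regular $K$-gon, one dilate of it, and $m=n-2K$
vertices of a second dilate.  Blocks other than the three circumcircles have at
most six points.  Apply \eqref{eq:double} to the three pairs of sets, and allow
one block for each triple meeting all three sets.  This gives
\[
b(P)\le\frac{K^3}4+2\Bigl(\frac{K^2m}2-\frac{Km^2}4\Bigr)+K^2m+O(n^2)
=h(K/n)n^3+O(n^2).
\]
If $n/2\le K\le\beta n$, then \eqref{eq:double} with $k=\lceil n/2\rceil$ and
$y=\lfloor n/2\rfloor$ gives $n^3/32+O(n^2)$ blocks.  If $K\ge\beta n$, use
\eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
Invert an extremal set about a point lying on none of its blocks.  Every block
becomes a circle of the same size, so no three image points are collinear.  By
\eqref{eq:bc}, the number of circles grows by $O(n^2)$.
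\end{proof}

\section{The exact value for $K\ge\beta n+C_0$}

We return to the notation of Lemma~\ref{lem:count}.  For even $K$ that lemma
already gives $c(P)\ge F(n,K)$.  For odd $K$ the same conclusion requires
\begin{equation}\label{eq:E}
E:=N+\sum_{e\subset R^+}\frac{u_e-1}2\ \ge\ \binom r2 .
\end{equation}

\subsection{Involutions that almost preserve a concyclic set}

Project stereographically onto a sphere, so that generalized circles become plane
sections.  Let $\Pi$ be the projective plane containing $\Gamma$.  The projective
involutions of $\Gamma$ correspond to the points of $\Pi\setminus\Gamma$: the
involution with \emph{centre} $o$ exchanges the ends of each chord through $o$.

For a pair $e\subset R^+$, let $\sigma_e$ be the involution centred where the line
in space spanned by $e$ meets $\Pi$.  The generalized circle through $e$ and
$a\in\Gamma$ meets $\Gamma$ in $\{a,\sigma_ea\}$.  No three points of a sphere are
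collinear, so \emph{distinct pairs with the same involution are disjoint}.

A line $\ell\subset\Pi$ meets the complexification of $\Gamma$ in a set $Z$ of one
or two points.  In a suitable complex coordinate $t$ on the conic, $Z$ is given
by $t=\infty$ or by $t=0,\infty$.  The involutions centred on $\ell$ then have,
respectively, the form
\begin{equation}\label{eq:normal}
t\mapsto\kappa-t\qquad\text{or}\qquad t\mapsto\kappa/t .
\end{equation}
The only other involution preserving $Z$ is $t\mapsto-t$, in the second case.

The \emph{defect} of a projective map of $\Gamma$ is the number of points of $A$
that it sends outside $A$.  Defect is subadditive under composition, and a map
and its inverse have the same defect.  The defect of $\sigma_e$ is at most $u_e$.

\begin{lemma}\label{lem:rigid}
For every $d\ge1$ there is $K_0(d)$ such that, if $K\ge K_0(d)$, the involutions
of defect at most $d$ have collinear centres, with at most one exception.
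\end{lemma}

\begin{proof}
Label $A$ by $\mathbb Z/K\mathbb Z$ in cyclic order.  Let $g$ preserve orientation
and have defect $O(d)$.  It maps $A\cap g^{-1}A$ onto $A\cap gA$ preserving cyclic
order, and each of these sets omits $O(d)$ points of $A$.  Hence the shift
$g(i)-i$ is defined for all but $O(d)$ indices, changes at only $O(d)$ places, and
has all its values within $O(d)$ of one another modulo $K$.  For large $K$, a
commutator of two such maps has the same properties, and all its shifts are
$O(d)$.  Two such commutators therefore commute at every index that is not within
$O(d)$ of a place where one of their shifts changes or is undefined.  This
excludes $O(d^2)$ indices.  A projective map is determined by three points, so for
large $K$ the two commutators commute.

Let $S$ be the set of involutions of defect at most $d$; we may assume $|S|\ge2$.
Let $W$ consist of the orientation-preserving products of at most four members of
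$S$.  If the elements of $W$ commute, let $\rho\ne1$ be an element of $W$ that is
a product of at most two members of $S$.  Otherwise let $\rho\ne1$ be a commutator
of two elements of $W$.  In both cases $\rho$ commutes with $\sigma\rho\sigma$ for
every $\sigma\in S$.  Commuting nontrivial elements of $\mathrm{PSL}_2(\mathbb R)$
have the same complex fixed points.  So every $\sigma\in S$ preserves the fixed set
$Z$ of $\rho$.  This set is invariant under complex conjugation, so it is cut out
by a real line, and the lemma follows from the description above.
\end{proof}

\begin{lemma}\label{lem:chords}
Let $K\ge4$.  For each line $\ell\subset\Pi$ there is a set $X\subset\Gamma$ of at
most $18$ points with the following property.  If an involution $\sigma$ centred
on $\ell$ has defect one, and if $a\in A$ and $\sigma a\notin A$, then $a$ or
$\sigma a$ lies in $X$.
\end{lemma}

\begin{proof}
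Let $S$ be the finite set of these involutions; we may assume $|S|\ge2$.  Put
$\mathcal G=\{\sigma\sigma':\sigma,\sigma'\in S\}$, so that $|\mathcal G|\ge2$.  By
\eqref{eq:normal}, we have $\mathcal G\sigma=\sigma\mathcal G$ for $\sigma\in S$,
and for $a\notin Z$ the points $ga$, $g\in\mathcal G$, are distinct.  Define
\[
\varphi(x)=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}1_A(gx)\qquad(x\in\Gamma).
\]
Each $g$ has defect at most two, so $\sum_x|\varphi(x)-1_A(x)|\le4$.  Let $X$
consist of the real points of $Z$ and the at most $16$ points where
$|\varphi-1_A|\ge1/4$.  Take $\sigma$ and $a$ as in the statement, with
$a\notin Z$.  Only one point of $A$ leaves $A$ under $\sigma$, so
\[
\varphi(a)-\varphi(\sigma a)=\frac1{|\mathcal G|}\sum_{g\in\mathcal G}
\bigl(1_A(ga)-1_A(\sigma ga)\bigr)\le\frac1{|\mathcal G|}\le\frac12 .
\]
Since $1_A(a)-1_A(\sigma a)=1$, one of $a$ and $\sigma a$ lies in $X$.
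\end{proof}

\subsection{Odd values of $K$}

\begin{lemma}\label{lem:odd}
Inequality \eqref{eq:E} holds for every $r\ge1$ and every odd
$K\ge\max\{5,K_0(200)\}$.
\end{lemma}

\begin{proof}
Call a pair $e\subset R^+$ \emph{tight} if $u_e=1$, and then let $C_e$ be the unique
single generalized circle through it.  A tight pair $e\subset R$ is \emph{bad} if
$C_e$ contains a third point of $R^+$.  Each pair of $R$ that is not bad
contributes at least one to $E$: through its own term in the sum if it is not
tight, and through the circle $C_e$ if it is tight.

Let $C$ be single, with $C\cap A=\{a\}$.  The involutions of the tight pairs in $C$
permute $A\setminus\{a\}$, so the product of any two has finite order.  Their
centres lie on the line where the plane of $C$ meets $\Pi$.  This line passes
through $a$, so the coordinate in \eqref{eq:normal} may be taken real.  The product
is then a real translation or dilation of finite order, hence $t\mapsto\pm t$.  So
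at most two involutions occur, and
\begin{equation}\label{eq:matchings}
\text{the tight pairs in $C$ form a union of at most two matchings.}
\end{equation}

Suppose first that $R^+$ lies on one generalized circle $C$.  We may assume that
there is a bad pair, and then $C$ is single.  By \eqref{eq:matchings}, each triple
in $R^+$ contains a pair that is not tight.  For $r=2$ this gives $E\ge1$.  For
$r\ge3$, at least a third of the pairs of $R$ are not tight.  Each of them
contributes at least one to the sum in \eqref{eq:E}.  It also lies on at least two
single generalized circles other than $C$.  These contain no third point of $R^+$,
so they are counted by $N$.  Thus $E\ge\binom r2$.

Now suppose that $R^+$ lies on no generalized circle, so that $r\ge3$.  Call a pair
$e\subset R^+$ \emph{heavy} if $u_e>200$, and let $H$ be the number of heavy pairs.
Each has $(u_e-1)/2\ge100$, so
\[
E\ge\binom r2-\#\{\text{bad pairs}\}+99H .
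\]
We shall show that there are at most $86H$ bad pairs.

Let $\ell$ be the line given by Lemma~\ref{lem:rigid} with $d=200$.  The planes
through $\ell$ divide $R^+$ into at least two \emph{layers}.  A pair joining two
layers has its centre off $\ell$.  All such pairs are therefore heavy, except for a
matching that belongs to the one exceptional involution.  Split $R^+$ into two
nonempty unions of layers, of sizes $x\le y$.  Then $H\ge x(y-1)\ge r-1\ge r/2$.

Consider the bad pairs $e$ for which $C_e\cap R^+$ lies in one layer.  For these,
$C_e$ is the section by the plane of that layer.  By \eqref{eq:matchings} they form
a graph of maximum degree at most two on $R$, so there are at most $r\le2H$ of
them.

Every other bad pair $e$ extends to a triple in $C_e\cap R^+$ that is not contained
in a layer.  Two pairs of this triple join different layers, and they share a
point.  So one of them, say $e'$, is heavy.  Charge $e$ to $e'$.  By
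Lemma~\ref{lem:chords}, with one more point for the exceptional involution, there
is a set of at most $19$ points of $\Gamma$ that meets every $C_e$ not tangent to
$\Gamma$.  A given pair $e'$ lies on at most two generalized circles tangent to
$\Gamma$, and hence on at most $21$ of the $C_e$.  In each of these it meets at most
four tight pairs, by \eqref{eq:matchings}.  So each heavy pair is charged at most
$84$ times, and there are at most $86H$ bad pairs in all.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Both ranges force $n\ge C_0$, so we may assume that $n$ is large.  Let
$K\ge\beta n+C_0$, and let $P$ have largest block size $K'\le K$.  By \eqref{eq:F},
it suffices to prove $c(P)\ge F(n,K)$.

Suppose that $K'\ge0.9n$, and put $r'=n-K'$.  If a largest block is a circle,
Lemmas~\ref{lem:count} and~\ref{lem:odd} give $c(P)\ge F(n,K')$.  If it is a line,
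the blocks meeting it in exactly two points of $P$ are circles, and
Lemma~\ref{lem:bonf}(i) gives
\[
c(P)\ge B(n,K')-1+r'K'/2\ge B(n,K')+r'^2\ge F(n,K').
\]
This settles the case $K'=K$.  On $[0.9n,n]$ the derivative of $B(n,x)$ in $x$ is
$f'(x/n)n^2+O(n)\le-n^2/4$.  For $K'<K$ we therefore have
\[
c(P)\ge B(n,K')\ge B(n,K)+n^2/4>F(n,K).
\]

Suppose that $K'<0.9n$.  Theorem~\ref{thm:asym} gives $c(P)\ge n^3/32-O(n^2)$,
whereas
\[
F(n,K)=f(K/n)n^3+O(n^2)\le n^3/32-C_0n^2/4+O(n^2).
\]
The implied constants are absolute, so $c(P)>F(n,K)$ when $C_0$ is large.

Finally, let $n/2+C_0\le K\le\beta n-C_0$.  The zeros $1/2$ and $\beta$ in
\eqref{eq:factor} are simple, so $f(K/n)-1/32$ is at least a fixed positive
multiple of $C_0/n$.  For large $C_0$, it follows that $F(n,K)$ exceeds
$c(n,K)=n^3/32+O(n^2)$.
\end{proof}

\begin{remark}[An explicit range]\label{rem:explicit}
For even $K$ with $15n/16\le K\le n-2$, the equality $c(n,K)=F(n,K)$ needs no
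further assumption on $n$.  Indeed $n\ge32$, and then
\[
B(n,15n/16)=1+\frac{15n^2(29n-48)}{16384}
\]
is at most $B(n,n/2)=1+n^2(n-6)/32$ and at most the right side of \eqref{eq:cpw}.
The function $B(n,\cdot)$ is concave on $[n/2,n]$.  Hence $B(n,K)\le B(n,K')$ for
all real $K'\in[n/2,K]$.  A set with largest block size $K'>n/2$ determines at least
$B(n,K')$ circles, by Lemmas~\ref{lem:bonf} and~\ref{lem:count}, and all other sets
are covered by \eqref{eq:cpw}.
\end{remark}

\end{document}
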